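\documentclass[runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Multitape Automata Equivalence by Elementary Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
  Worrell showed in 2013 that, for any fixed number of tapes, one can
  test multiplicity equivalence of multitape automata, and find an input
  separating inequivalent automata, in randomised polynomial time.  The
  hard part is the theorem of Harju and Karhum\"{a}ki that inequivalent
  automata with $n$ states in all differ on an input of length less than
  $n$.  Its existing proofs construct non-commutative division rings,
  either from ordered groups or from matrix algebras.  We prove it by
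  estimating the rank of a triangular matrix over a commutative field,
  using the fact that the number of points of $\N^k$ with coordinate sum
  $m$ is a polynomial in $m$.  The polynomials that fill this matrix also
  give the algorithm.  The result is a short and complete proof of
  Worrell's theorem, in which the only outside result beyond basic linear
  algebra is the Schwartz--Zippel lemma.
\end{abstract}

\section{Introduction}
A multitape automaton, in the sense of Rabin and Scott~\cite{RabinS59},
has a finite control and one left-to-right head on each of $k$ input
tapes.  One cannot decide whether two non-deterministic automata of this
kind accept the same tuples of words~\cite{Griffiths68}.  One can,
however, decide whether they are \emph{multiplicity equivalent}, that is,
whether every tuple has equally many accepting runs in both.  For
deterministic automata the two questions coincide.

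Decidability is due to Harju and Karhum\"{a}ki~\cite{HarjuK91}, who proved
that it is enough to compare the automata on inputs of total length less
than $n$, their combined number of states.  For one tape this is a
classical dimension argument~\cite{Schutzenberger61}.  To run that
argument for several tapes they order a product of free groups and work
over its Malcev--Neumann division ring of power series.
Worrell~\cite{Worrell13} found a second proof and derived from it a
randomised algorithm that takes polynomial time when $k$ is fixed.  He
obtains division rings by showing that tensor products of generic matrix
algebras are Ore domains, which takes the Amitsur--Levitzki theorem and a
construction of crossed product division algebras.

The algorithm has since been derandomised, first in quasi-polynomial time
by Arvind, Chatterjee, Datta and Mukhopadhyay~\cite{ACDM21}, and then in
polynomial time by Arvind, Chatterjee and Mukhopadhyay~\cite{ACM24}.  Both
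papers take the length bound from~\cite{Worrell13} and add further tools:
hitting sets in the first case, and rank computation over a universal skew
field in the second.  A combinatorial approach to deterministic automata
has been proposed in~\cite{LSS10}.  For multiplicity equivalence we know
of no earlier proof of the length bound that avoids non-commutative
division rings.

Here we give such a proof, and with it a proof of the whole of Worrell's
theorem (Theorem~\ref{thm:main}).  We follow the positions of the $k$
heads, which trace out a path in $\N^k$.  A shortest distinguishing input,
of length $l$, gives a non-singular triangular matrix whose rows are
indexed by $l+1$ consecutive levels of $\N^k$.  Cutting all runs at a
single level shows that the rank of this matrix is at most $n$ times the
size of that level.  Far from the origin the sizes of neighbouring levels
have ratio close to $1$, and so $l+1\leq n$.

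Several ingredients are borrowed.  Bounding the rank of a Hankel matrix by
the number of states goes back to Carlyle and Paz~\cite{CarlyleP71}.
Counting dimensions over an almost translation-invariant set is the idea
of Tamari's proof of the Ore condition for group rings, without zero
divisors, of amenable groups (see Kielak's appendix
to~\cite{Bartholdi19}).  The use of one commuting variable for each letter
and position is known in algebra as the letterplace
encoding~\cite{LaScalaL13}.  It appears in the algorithm
of~\cite{Worrell13}, and in the one-tape algorithm of Kiefer et
al.~\cite[Section~3.1]{KieferMOWW13}, of which our algorithm is the
natural $k$-tape version.  Our contribution is to show that this encoding
proves the length bound as well, through the rank argument of
Proposition~\ref{prop:rank}.

\section{Weighted Lattice Paths}
\label{sec:paths}

\subsection{Paths and Levels}
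Fix integers $k,n\geq 1$, and let $\N=\{0,1,2,\ldots\}$.  For $p\in\Z^k$
put $|p|=p_1+\cdots+p_k$.  The $m$-th \emph{level} of $\N^k$ is
$L_m=\{p\in\N^k : |p|=m\}$.  Its size
\[ \lambda(m)=\binom{m+k-1}{k-1} \]
is a polynomial in $m$ that is positive and non-decreasing on $\N$.

A \emph{path} in $\N^k$ is a sequence of consecutive steps of the form
$p\to p+\ve_j$, where $\ve_j$ is the $j$-th unit vector.  Let $K$ be a
(commutative) field, and suppose that each step $p\to p+\ve_j$ carries a
matrix $T_j(p)\in K^{n\times n}$.  The \emph{weight} of a path is the
product of the matrices of its steps, taken in order; an empty path has
the identity matrix as its weight.  Let $W(p,q)$ be the sum of the weights
of all paths from $p$ to $q$, which is zero if there are none.

Every step goes up by exactly one level.  Thus if $|p|\leq m\leq |q|$ then
a path from $p$ to $q$ visits exactly one point of $L_m$, and splitting it
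there gives
\begin{gather}
W(p,q)=\sum_{r\in L_m} W(p,r)\,W(r,q) \, .
\label{eq:cut}
\end{gather}

\subsection{A Rank Bound}
Given a row vector $\valpha\in K^{1\times n}$ and a column vector
$\veta\in K^{n\times 1}$, define
\[ f(p,q)=\valpha\,W(p,q)\,\veta\in K \qquad (p,q\in\N^k) \, . \]
The next proposition concerns the case in which the vanishing of $f(p,q)$
depends only on $q-p$.

\begin{proposition}
Let $D\subseteq\N^k$ be non-empty, and suppose that for all $p,q\in\N^k$
we have $f(p,q)\neq 0$ if and only if $q-p\in D$.  Then $|d|<n$ for some
$d\in D$.
\label{prop:rank}
\end{proposition}
\begin{proof}
Order $\Z^k$ by coordinate sum, breaking ties lexicographically.  This
total order $\prec$ is invariant under translation.  Since levels are
finite, $D$ has a least element $d$.  Put $l=|d|$.  For $m\in\N$ let
$P=L_m\cup L_{m+1}\cup\cdots\cup L_{m+l}$, and consider the square matrix
\[ H=\bigl(f(p,\,q+d)\bigr)_{p,q\in P} \, , \]
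with rows and columns listed in the order $\prec$.

If $q\prec p$ then $q+d-p\prec d$, so $q+d-p\notin D$ and $H_{p,q}=0$.
The diagonal entries $f(p,p+d)$ are non-zero because $d\in D$.  Hence $H$
is triangular and non-singular, and its rank is
$\# P\geq (l+1)\,\lambda(m)$.

On the other hand, $|p|\leq m+l\leq |q+d|$ for all $p,q\in P$, so
(\ref{eq:cut}) gives
\[ H_{p,q}=\sum_{r\in L_{m+l}}\;\sum_{u=1}^n
   \bigl(\valpha\,W(p,r)\bigr)_u\,\bigl(W(r,q+d)\,\veta\bigr)_u \, . \]
For fixed $r$ and $u$ the summand is a function of $p$ times a function of
$q$.  Thus $H$ is a sum of $n\,\lambda(m+l)$ matrices of rank at most one.

Comparing the two estimates, we have
$l+1\leq n\,\lambda(m+l)/\lambda(m)$ for every $m$.  As $\lambda$ is a
non-zero polynomial, the right-hand side tends to $n$ when $m\to\infty$.
Therefore $l+1\leq n$.  \qed
\end{proof}

\section{Multitape Automata}
\label{sec:multitape}
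Let $\Sigma_1,\ldots,\Sigma_k$ be finite alphabets, made pairwise disjoint
by renaming letters if necessary.  An \emph{input} is an element
$s=(w_1,\ldots,w_k)$ of the monoid
$S=\Sigma_1^*\times\cdots\times\Sigma_k^*$.  Its \emph{shape} is
$(|w_1|,\ldots,|w_k|)\in\N^k$ and its \emph{length} is
$|w_1|+\cdots+|w_k|$.  We identify a letter $a\in\Sigma_j$ with the input
that has $a$ in component $j$ and the empty word elsewhere.

A \emph{$k$-tape automaton} $A$ has a finite set of states, some marked
initial and some marked final, and a set of edges $(u,a,v)$, where $u,v$
are states and $a$ is a letter.  An \emph{accepting run on $s$} is a
sequence of consecutive edges that leads from an initial state to a final
state and whose letters have product $s$ in $S$.  (Each state that is both
initial and final gives one run on the empty input.)  We write $A(s)$ for
the number of accepting runs on $s$.

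\subsection{Multiplicity Equivalence}
An input $s$ \emph{distinguishes} automata $A$ and $B$ if $A(s)\neq B(s)$,
and the automata are \emph{multiplicity equivalent} if no input
distinguishes them.  A deterministic automaton has at most one accepting
run on each input, so for such automata this just says that they accept
the same inputs.

\begin{theorem}[Harju and Karhum\"{a}ki]
If $k$-tape automata $A$ and $B$ have $n$ states between them and are not
multiplicity equivalent, then some input of length less than $n$
distinguishes them.
\label{thm:short}
\end{theorem}

Decidability of multiplicity equivalence is an immediate consequence.  We
now deduce the theorem from Proposition~\ref{prop:rank}.

\subsection{Decidability}
Number the states of the disjoint union of $A$ and $B$ from $1$ to $n$,
and let $E$ be its set of edges.  For each letter $a$ let
$M_a\in\{0,1\}^{n\times n}$ be the adjacency matrix of the edges labelled
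$a$.  Let $\valpha$ be the indicator row vector of the initial states.
Let the column vector $\veta$ be $1$ at the final states of $A$, $-1$ at
the final states of $B$, and $0$ elsewhere.

Take commuting variables $t_{a,i}$, one for each letter $a$ and each
$i\geq 1$, and let $K$ be the field of rational functions in these
variables over $\mathbb{Q}$.  The variable $t_{a,i}$ records that the
letter $a$ is read from cell $i$ of its tape.  We use the construction of
Section~\ref{sec:paths} with
\[ T_j(p)=\sum_{a\in\Sigma_j} t_{a,\,p_j+1}\,M_a \, . \]
For $p\in\N^k$ and $s=(w_1,\ldots,w_k)\in S$ define the monomial
\[ t(p,s)=\prod_{j=1}^k\;\prod_{i=1}^{|w_j|} t_{w_j[i],\,p_j+i} \, , \]
where $w_j[i]$ is the $i$-th letter of $w_j$.

\begin{proposition}
For all $p,q\in\N^k$,
\begin{gather}
f(p,q)=\sum_{s \text{ of shape } q-p}\bigl(A(s)-B(s)\bigr)\,t(p,s) \, .
\label{eq:expand}
\end{gather}
In particular, $f(p,q)\neq 0$ if and only if some input of shape $q-p$
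distinguishes $A$ and~$B$.
\label{prop:expand}
\end{proposition}
\begin{proof}
Multiply out the products that define $f(p,q)$.  A term is specified by a
path from $p$ to $q$ together with a letter of $\Sigma_j$ for each step in
direction $j$.  Equivalently, it is specified by a sequence of letters
$a_1,\ldots,a_l$ whose product $s=(w_1,\ldots,w_k)$ has shape $q-p$.  The
$i$-th step in direction $j$ contributes the variable
$t_{w_j[i],\,p_j+i}$, so the term is
$t(p,s)\cdot\valpha M_{a_1}\cdots M_{a_l}\veta$.  The second factor is the
number of accepting runs of $A$ that read $a_1,\ldots,a_l$ in this order,
minus the corresponding number for $B$.  Its sum over all sequences with
product $s$ is $A(s)-B(s)$, which proves~(\ref{eq:expand}).  The last
claim holds because, for fixed $p$, different inputs $s$ have different
monomials $t(p,s)$.  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:short}]
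Let $D$ be the set of shapes of distinguishing inputs.  It is non-empty,
and by Proposition~\ref{prop:expand} it satisfies the hypothesis of
Proposition~\ref{prop:rank}.  So it contains a shape $d$ with $|d|<n$.
\qed
\end{proof}

\begin{remark}
The proofs in~\cite{HarjuK91,Worrell13} work in a space of dimension
exactly $n$.  This forces the scalars to record the words read so far, so
they do not commute, and most of the effort goes into being able to divide
by them.  We put the head positions into the row and column indices
instead.  The scalars then commute, and the dimension grows from $n$ to
$n\,\lambda(m+l)$.  Nothing is lost, because the lower bound on the rank
grows by asymptotically the same factor.  For $k=1$ we have
$\lambda(m)=1$, and the proof is the usual argument with a triangular
Hankel matrix.
\end{remark}

\subsection{Randomised Algorithm}
By Theorem~\ref{thm:short} and Proposition~\ref{prop:expand}, $A$ and $B$
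are multiplicity equivalent exactly when the polynomials $f(0,q)$ with
$q\in\N^k$ and $|q|<n$ are all zero.  There are at most $n^k$ of these,
each of degree less than $n$.  Up to notation they are the polynomials
that~\cite{Worrell13} tests with the isolation lemma.  We simply evaluate
them at a random point.

\begin{lemma}[Schwartz--Zippel~\cite{Schwartz80,Zippel79}]
Let $g$ be a non-zero polynomial over $\mathbb{Q}$ of total degree at most
$l$.  If its variables are given independent uniform values from
$\{1,\ldots,N\}$, then $g$ evaluates to zero with probability at most
$l/N$.
\label{lem:sz}
\end{lemma}

\paragraph{Testing equivalence.}
Let $N$ be the least power of two with $N\geq 2n$.  For each letter $a$
and each $1\leq i<n$, give $t_{a,i}$ an independent uniform value
$\tau_{a,i}\in\{1,\ldots,N\}$.  Write $\vx_q$ for the resulting value of
$\valpha\,W(0,q)$.  Grouping paths by their last step gives
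\begin{gather}
\vx_0=\valpha \, , \qquad
\vx_q=\sum_{j\,:\,q_j>0}\;\sum_{a\in\Sigma_j}
      \tau_{a,q_j}\,\vx_{q-\ve_j}M_a \quad (q\neq 0) \, .
\label{eq:dp}
\end{gather}
Compute these vectors level by level for all $|q|<n$.  Answer
``inequivalent'' if some $\vx_q\,\veta$ is non-zero, and ``equivalent''
otherwise.  Since $\vx_q\,\veta$ is the value of $f(0,q)$, the answer is
always right for equivalent automata.  For inequivalent automata it is
right with probability at least $1/2$, by Lemma~\ref{lem:sz} applied to
any one non-zero $f(0,q)$ with $|q|<n$.

The recurrence takes $O(n^k(n+\# E))$ arithmetic operations.  Each entry
of $\vx_q$ is a sum over at most $n(\# E)^{|q|}$ runs of non-negative
integers at most $N^{|q|}$, so all numbers have polynomially many bits.
For fixed $k$ the test therefore runs in polynomial time.

\paragraph{Finding a distinguishing input.}
Suppose that the test has found a shape $d$ and an assignment at which
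$f(0,d)$ is non-zero.  For $1\leq j\leq k$ and $1\leq i\leq d_j$, call the
set of variables $\{t_{a,i} : a\in\Sigma_j\}$ a \emph{cell}.  To
\emph{write $a$} in this cell is to set $t_{a,i}$ to $1$ and the other
variables of the cell to $0$.

Treat the cells one at a time, keeping the value of $f(0,d)$ non-zero, as
follows.  By~(\ref{eq:expand}), every monomial of $f(0,d)$ is a product of
exactly one variable from each cell.  So when all other cells are held at
their current values, $f(0,d)$ becomes a linear form
$\sum_{a\in\Sigma_j}c_a\,t_{a,i}$ in the cell being treated.  Its current
value is non-zero, hence some $c_a$ is non-zero.  But $c_a$ is the value
of $f(0,d)$ after writing $a$ in the cell.  We find such a letter $a$ by
trying each one and recomputing~(\ref{eq:dp}), and we write it.

At the end the cells spell out an input $s$ of shape $d$.  Among the
monomials in~(\ref{eq:expand}), $t(0,s)$ now evaluates to $1$ and all the
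others to $0$.  The value of $f(0,d)$, which is still non-zero, is
therefore $A(s)-B(s)$.  This stage uses no randomness and at most
$n\cdot\max_j\#\Sigma_j$ evaluations of~(\ref{eq:dp}).

We have proved the main theorem of~\cite{Worrell13}.

\begin{theorem}[Worrell]
For every fixed $k$ there is a randomised polynomial-time algorithm that,
given two $k$-tape automata $A$ and $B$, behaves as follows.  If they are
multiplicity equivalent, it always says so.  If they are not, then with
probability at least $1/2$ it says so and outputs an input $s$ with
$A(s)\neq B(s)$.
\label{thm:main}
\end{theorem}

Independent repetition reduces the error exponentially.  For inequivalent
automata, repeating until success finds a distinguishing input in expected
polynomial time.

\section{Conclusion}
Both the length bound of Harju and Karhum\"{a}ki and Worrell's algorithmic
theorem follow from one family of commutative polynomials $f(p,q)$.  The
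bound comes from arranging them in a triangular matrix, and the algorithm
from evaluating them at a random point.  The proof of the bound makes no
use of the particular entries of $\valpha$, $M_a$ and $\veta$, so it
applies to automata with weights in any field.  The algorithm likewise
handles rational weights once denominators are cleared.  Our argument does
not recover the deterministic algorithm of~\cite{ACM24}, although it can
supply the length bound used there.  It would be interesting to know
whether the derandomisation can also be done without skew fields.

\begin{thebibliography}{10}

\bibitem{ACDM21}
V.~Arvind, A.~Chatterjee, R.~Datta, and P.~Mukhopadhyay.
\newblock Equivalence testing of weighted automata over partially
  commutative monoids.
\newblock In {\em MFCS}, 2021.  arXiv:2002.08633.

\bibitem{ACM24}
V.~Arvind, A.~Chatterjee, and P.~Mukhopadhyay.
\newblock Trading determinism for noncommutativity in {E}dmonds' problem.
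\newblock In {\em FOCS}, 2024.  arXiv:2404.07986.

\bibitem{Bartholdi19}
L.~Bartholdi.
\newblock Amenability of groups is characterized by {M}yhill's theorem.
  With an appendix by D.~Kielak.
\newblock {\em J. Eur. Math. Soc.}, 21, 2019.  arXiv:1605.09133.

\bibitem{CarlyleP71}
J.W.~Carlyle and A.~Paz.
\newblock Realizations by stochastic finite automata.
\newblock {\em J. Comput. Syst. Sci.}, 5(1):26--40, 1971.

\bibitem{Griffiths68}
T.V.~Griffiths.
\newblock The unsolvability of the equivalence problem for $\Lambda$-free
  nondeterministic generalized machines.
\newblock {\em J. ACM}, 15(3):409--413, 1968.

\bibitem{HarjuK91}
T.~Harju and J.~Karhum{\"a}ki.
\newblock The equivalence problem of multitape finite automata.
\newblock {\em Theor. Comput. Sci.}, 78(2):347--355, 1991.

\bibitem{KieferMOWW13}
S.~Kiefer, A.~Murawski, J.~Ouaknine, B.~Wachter, and J.~Worrell.
\newblock On the complexity of equivalence and minimisation for
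  $\mathbb{Q}$-weighted automata.
\newblock {\em Logical Methods in Computer Science}, 9(1:08), 2013.
  arXiv:1302.2818.

\bibitem{LaScalaL13}
R.~La~Scala and V.~Levandovskyy.
\newblock Skew polynomial rings, {G}r\"{o}bner bases and the letterplace
  embedding of the free associative algebra.
\newblock {\em J. Symb. Comput.}, 48, 2013.  arXiv:1009.4152.

\bibitem{LSS10}
A.A.~Letichevsky, A.S.~Shoukourian, and S.K.~Shoukourian.
\newblock The equivalence problem of deterministic multitape finite
  automata: a new proof of solvability using a multidimensional tape.
\newblock In {\em LATA}, Lecture Notes in Computer Science. Springer, 2010.

\bibitem{RabinS59}
M.~Rabin and D.~Scott.
\newblock Finite automata and their decision problems.
\newblock {\em IBM Journal of Research and Development}, 3(2):114--125,
  1959.

\bibitem{Schutzenberger61}
M.-P.~Sch\"{u}tzenberger.
\newblock On the definition of a family of automata.
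\newblock {\em Inf.\ and Control}, 4:245--270, 1961.

\bibitem{Schwartz80}
J.T.~Schwartz.
\newblock Fast probabilistic algorithms for verification of polynomial
  identities.
\newblock {\em J. ACM}, 27(4):701--717, 1980.

\bibitem{Worrell13}
J.~Worrell.
\newblock Revisiting the equivalence problem for finite multitape automata.
\newblock In {\em ICALP}, Lecture Notes in Computer Science. Springer,
  2013.  arXiv:1303.6704.

\bibitem{Zippel79}
R.~Zippel.
\newblock Probabilistic algorithms for sparse polynomials.
\newblock In {\em EUROSAM}, volume~72 of {\em Lecture Notes in Computer
  Science}, pages 216--226. Springer, 1979.

\end{thebibliography}

\end{document}
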